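\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\triv}{\underline{\mathbb{C}}}
\newcommand{\Kred}{\widetilde{K}^0_{\mathbb{Z}_2}(\Sigma)}

\title[Extending flat connections]{Extending flat connections over the $3$-manifold of a real curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Baraglia--Schaposnik criterion, in equivariant $K$-theory, for a flat connection on a real curve to extend over the associated $3$-manifold. No $K$-group is computed and the holonomy may be arbitrary. For curves without real points we show that the criterion holds exactly in odd rank and even genus, and we correct it in the other cases.
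\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected Riemann surface of genus $g>1$ with an anti-holomorphic involution $f$. Pulling back flat connections by $f$ gives an involution $i_2$ of the moduli space of rank $m$, degree zero Higgs bundles, whose fixed locus is an $(A,B,A)$-brane \cite{BS14}. At a fixed point with simple holonomy, $f$ lifts to a linear involution $\varphi$ of the flat bundle $(V,\nabla)$. This defines a class $[V,\varphi]$ in the reduced equivariant $K$-theory $\Kred$.

The involution $f$ also determines a $3$-manifold with boundary $\Sigma$,
\[
M=\bigl(\Sigma\times[-1,1]\bigr)\big/\,(x,t)\sim(f(x),-t).
\]
The extension theorem of Baraglia and Schaposnik \cite[Theorem 7]{BS16} asserts that, for a solution of the Hitchin equations with simple holonomy and such a lift $\varphi$,
\begin{equation}\label{crit}
\nabla\text{ extends flatly over }M
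\quad\Longleftrightarrow\quad
[V,\varphi]=0\ \text{ or }\ [V,-\varphi]=0 .
\end{equation}
(We follow the arXiv version. Its introduction has $i_3$ in this statement where $i_2$ is meant.) The result is restated in the surveys \cite{S16,S19}, and we know of no proof other than the original one.

That proof has two parts. Descent to the surface with boundary $\Sigma/f$ shows that $\nabla$ extends exactly when $\varphi$ or $-\varphi$ is the identity over the $n$ fixed circles of $f$. A Mayer--Vietoris calculation in equivariant $K$-theory shows that the multiplicities of the eigenvalue $-1$ over these circles give an isomorphism $\Kred\simeq\Z^n$.

We keep the idea of descent from \cite{BS16} and remove the second part. The point is that an extension over $M$ can be trivialised along the middle surface $t=0$, and this trivialisation pulls back to an invariant frame of $V$. All that is then needed from $K$-theory is its definition, which we recall in Section \ref{sec:flat}. In Section \ref{sec:ext} we prove the following.

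\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Suppose that $f$ has a fixed point. A flat bundle $(V,\nabla)$ extends over $M$ if and only if $f$ has a lift $\psi$ with $[V,\psi]=0$. In particular \eqref{crit} holds when the holonomy is simple.}
\medskip

This is the case treated by the proof in \cite{BS16}. The statement there does not exclude involutions without fixed points, so we settle these separately in Section \ref{sec:free}. By Theorem \ref{free}, \eqref{crit} remains true for them if $m(g+1)$ is odd, and it has a counterexample whenever $m(g+1)$ is even. Thus \eqref{crit} is proved here for every $(\Sigma,f,m)$ for which it is true. Remark \ref{uniform} gives a criterion valid without exception. The sign invariant used in Section \ref{sec:free} is known from the work of Ho and Liu on non-orientable surfaces \cite{HL08}; see also \cite{R07}.

\section{Flat bundles and real structures}\label{sec:flat}

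This section fixes notation for the quotient surface and for equivariant bundles.

\subsection{The quotient surface}

Write $[x,t]$ for the points of $M$, and set $j_t(x)=[x,t]$. The map $j_1$ identifies $\Sigma$ with $\partial M$. A flat bundle $(V,\nabla)$ on $\Sigma$ \emph{extends over $M$} if it is isomorphic to $j_1^*E$ for a flat bundle $E$ on $M$.

The map $j_0$ satisfies $j_0\circ f=j_0$, and its image is $\Sigma'=\Sigma/f$. Near a fixed point, $f$ is a reflection of a disc, as one sees in normal coordinates for an invariant metric. So $\Sigma'$ is a compact connected surface whose boundary is the image of the fixed set.

\subsection{Lifts and equivariant $K$-theory}

An \emph{equivariant bundle} is a complex vector bundle on $\Sigma$ with a continuous linear involution $\psi$ covering $f$. A section or frame $s$ is \emph{invariant} if $\psi(s(x))=s(f(x))$. Let $\triv^m$ denote $\Sigma\times\C^m$ with the involution $(x,v)\mapsto(f(x),v)$. As in \cite{BS16}, $\Kred$ is the Grothendieck group of equivariant bundles modulo the multiples of $\triv$. For $V$ of rank $m$, the equation $[V,\psi]=0$ therefore means that
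\begin{equation}\label{stable}
V\oplus W\simeq\triv^m\oplus W
\end{equation}
equivariantly, for some equivariant bundle $W$.

By a \emph{lift} of $f$ to a flat bundle $(V,\nabla)$ we always mean a linear involution which covers $f$ and preserves $\nabla$. The holonomy is \emph{simple} if every parallel endomorphism of $V$ is scalar. In that case two lifts satisfy $\psi=c\varphi$ for a constant $c$, and squaring gives
\begin{equation}\label{sign}
\psi=\pm\varphi .
\end{equation}

\section{Extension over the $3$-manifold}\label{sec:ext}

We begin with the descent step of \cite{BS16}, which we prove using transition functions.

\begin{proposition}\label{descent}
If a lift $\psi$ is the identity on $V_x$ for every fixed point $x$ of $f$, then $(V,\nabla)$ extends over $M$.
\end{proposition}

\begin{proof}
Every $x\in\Sigma$ has an invariant open neighbourhood $U$ carrying an invariant parallel frame. If $f(x)\neq x$, take a parallel frame on a small disc $D\ni x$, carry it to $f(D)$ by $\psi$, and put $U=D\sqcup f(D)$. If $f(x)=x$, take any parallel frame $s$ on an invariant disc $U\ni x$. The parallel frames $s$ and $\psi\circ s\circ f$ agree at $x$, hence on $U$.

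The transition functions $h$ between these frames are locally constant and satisfy $h\circ f=h$. So the functions $[x,t]\mapsto h(x)$ form a well-defined, locally constant cocycle for the cover of $M$ by the open sets $\{[x,t]:x\in U\}$. The resulting flat bundle restricts to $(V,\nabla)$ at $t=1$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $f$ has a fixed point. A flat bundle $(V,\nabla)$ extends over $M$ if and only if $f$ has a lift $\psi$ with $[V,\psi]=0$. In particular \eqref{crit} holds when the holonomy is simple.
\end{theorem}

\begin{proof}
Let $E$ be a flat extension. Parallel transport in $t$ identifies the flat bundles $V=j_1^*E$ and $j_0^*E$. Since $j_0\circ f=j_0$, the identifications
\[
V_x=E_{[x,0]}=V_{f(x)}
\]
define a lift $\psi$. The surface $\Sigma'$ has non-empty boundary, so it is homotopy equivalent to a wedge of circles. As $GL(m,\C)$ is connected, $E|_{\Sigma'}$ therefore has a continuous frame. Its pullback by $j_0$ is a $\psi$-invariant frame of $V$. Hence $(V,\psi)\simeq\triv^m$, and $[V,\psi]=0$.

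Conversely, suppose that $[V,\psi]=0$. At a fixed point $x$, compare the dimensions of the $(-1)$-eigenspaces on the two sides of \eqref{stable}. The involution $\psi|_{V_x}$ has no eigenvalue $-1$, so it is the identity, and Proposition \ref{descent} applies.

The last assertion follows from \eqref{sign}.
\end{proof}

\begin{remark}
The proof uses neither the Hitchin equations nor reductivity, and simplicity enters only through \eqref{sign}. It also shows that a flat bundle which extends is equivariantly trivial, and not just stably so. In \cite{BS16} this stronger conclusion needs a further result, the classification of equivariant bundles by their $K$-theory classes.
\end{remark}

\section{Involutions without fixed points}\label{sec:free}

In this section $f$ acts freely. The hypothesis of Proposition \ref{descent} is then empty, so every flat bundle with a lift $\varphi$ extends over $M$. It remains to decide whether one of the classes $[V,\pm\varphi]$ must vanish.

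\subsection{The determinant invariant}

The surface $\Sigma'$ is closed and non-orientable, with Euler characteristic $1-g$, and $\Sigma$ is its orientation cover. With $k=g+1$ we have
\[
\pi_1(\Sigma')=\langle a_1,\dots,a_k\mid a_1^2\cdots a_k^2=1\rangle ,
\]
where each $a_i$ reverses orientation. Let $A_i$ be the holonomy along $a_i$ of the flat bundle $E=V/\varphi$ on $\Sigma'$. The relation in $\pi_1(\Sigma')$ shows that
\[
\epsilon(V,\varphi):=\det(A_1\cdots A_k)\in\{\pm1\}.
\]
The loop $a_i$ lifts to a path from a base point $x_0\in\Sigma$ to $f(x_0)$, and $A_i$ is parallel transport along this path followed by $\varphi$. Changing the sign of $\varphi$ thus changes the sign of every $A_i$, so
\begin{equation}\label{flip}
\epsilon(V,-\varphi)=(-1)^{m(g+1)}\epsilon(V,\varphi).
\end{equation}

\begin{proposition}\label{det}
We have $[V,\varphi]=0$ if and only if $\epsilon(V,\varphi)=1$.
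\end{proposition}

\begin{proof}
Equivariant bundles on $\Sigma$ are the same as bundles on $\Sigma'$. Taking determinants in \eqref{stable}, we see that $[V,\varphi]=0$ forces $\det E$ to be topologically trivial. Conversely, a generic section of a complex bundle of rank at least two on a surface has no zeros. So $E$ is the sum of $\det E$ and a trivial bundle, and it is trivial if $\det E$ is.

The flat connections on the trivial line bundle are $d-\alpha$, with $\alpha$ a closed complex $1$-form. Their holonomies are $e^{z_i}$, where $z_i=\int_{a_i}\alpha$. By de Rham's theorem, the possible periods $(z_1,\dots,z_k)$ are exactly those with $\sum z_i=0$. Hence $\det E$ is topologically trivial if and only if the numbers $\det A_i$ have logarithms with sum zero. This happens if and only if their product is $1$.
\end{proof}

\subsection{Rank and genus}

We can now say exactly when \eqref{crit} holds.

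\begin{theorem}\label{free}
Suppose that $f$ has no fixed points.
\begin{enumerate}
\item[(i)] If $m(g+1)$ is odd, then \eqref{crit} holds for every flat bundle of rank $m$ with a lift $\varphi$.
\item[(ii)] If $m(g+1)$ is even, there is a rank $m$ solution of the Hitchin equations, with simple holonomy and a lift $\varphi$, which extends over $M$ although $[V,\varphi]$ and $[V,-\varphi]$ are both non-zero.
\end{enumerate}
\end{theorem}

\begin{proof}
The left side of \eqref{crit} always holds, by Proposition \ref{descent}. In case (i) the right side holds too, by \eqref{flip} and Proposition \ref{det}.

For (ii), note that $k\geq3$. Let $B_1\in U(m)$ be diagonal with distinct eigenvalues, and let $B_2$ permute the standard basis cyclically. Put $B_3=(B_1B_2)^{-1}$, and $B_i=1$ for $i>3$. Choose unitary matrices $A_i$ with $A_i^2=B_i$ and $A_1$ diagonal. Then $A_1^2\cdots A_k^2=1$. After changing the sign of one diagonal entry of $A_1$ if necessary, we have $\det(A_1\cdots A_k)=-1$.

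These matrices define a flat bundle on $\Sigma'$. Let $(V,\nabla)$ be its pullback to $\Sigma$, with the natural lift $\varphi$. As $\nabla$ is flat and unitary, it solves the Hitchin equations with zero Higgs field. Its holonomy group contains $B_1$ and $B_2$, since $a_1^2,a_2^2\in\pi_1(\Sigma)$. Only scalars commute with both of these matrices, so the holonomy is simple. Finally $\epsilon(V,\varphi)=\epsilon(V,-\varphi)=-1$ by \eqref{flip}, so both classes are non-zero by Proposition \ref{det}.
\end{proof}

For example, when $g=3$ and $m=1$, the holonomies $(A_1,\dots,A_4)=(-1,1,1,1)$ give a counterexample to \eqref{crit}.

\begin{remark}\label{uniform}
For every $f$, with or without fixed points, a flat bundle extends over $M$ if and only if it has a lift $\psi$ with $2[V,\psi]=0$. Indeed, the construction of $\psi$ from an extension in Theorem \ref{main} does not use fixed points. If there are any, we saw that $[V,\psi]=0$. If there are none, then $\epsilon(V\oplus V,\psi\oplus\psi)=\epsilon(V,\psi)^2=1$, so $2[V,\psi]=0$ by Proposition \ref{det}. Conversely, if $2[V,\psi]=0$, the eigenspace count applied to $V\oplus V$ gives the hypothesis of Proposition \ref{descent}.
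\end{remark}

\end{document}
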